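\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Heat conductivity of a pion gas near the chiral limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We derive the heat conductivity $\kappa$ of a pion gas at small pion mass
$m$ from the linearized Uehling-Uhlenbeck equation, with the full collision
operator and no polynomial truncation. At fixed $\mu/m<1$ we obtain all
orders of its expansion in inverse powers of $\ln(T/m)$. At $\mu=0$ the
first two have a closed form and give
$\kappa\simeq 11.45\,F^4/[mT(\ln(T/m)-1.136)]$. At the condensation
threshold $\mu=m$ the growth is faster,
$\kappa\propto F^4[m^3T\ln(T/m)]^{-1/2}$, and we reduce the coefficient to
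quadratures. Both laws depend on the scattering amplitude only through the
pion decay constant $F$. For $\mu/m<1$, polynomial approximations of any
fixed order miss the true conductivity by an unbounded factor.
}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transport coefficients at small pion mass}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The late stage of a heavy-ion collision is mostly a gas of pions, whose
transport coefficients enter its hydrodynamic description. While the
collisions are elastic, pion number is conserved and the gas has a heat
conductivity. This has been evaluated with relaxation times \cite{Gavin},
with low-order polynomial expansions
\cite{Prakash,Davesne,DLT,Thesis,Mitra} and diagrammatically \cite{FFGN}.
Dobado, Llanes-Estrada and Torres-Rinc\'on \cite{DLT} use one trial
function and expect an accuracy of about 10\%, since the pion mass removes
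the infrared singularities.

These evaluations do not control the error when the mass is small. Soft
pions are long lived \cite{Smilga}, and a relaxation equation for them has
been shown to give an isospin conductivity proportional to $1/m$
\cite{Grossi,TT}. Here we treat the heat conductivity with the complete
collision operator. We determine all subleading logarithms, the dependence
on the chemical potential, and a different law at $\mu=m$, where collisions
among slow pions contribute at leading order.

As in \cite{DLT}, $n$ is the density, $h$ the enthalpy per unit volume and
$f=[e^{(E-\mu)/T}-1]^{-1}$. The heat flux is $-\kappa\mathbf X$, with
$\mathbf X=\nabla T-(T/h)\nabla\mathcal P$ and $\mathcal P$ the pressure.
For $\delta f=(h/nT^2)f(1+f)\,\bchi\cdot\mathbf X$, the linearized
Uehling-Uhlenbeck equation is equivalent to the standard variational
problem (see for example \cite{AMY})
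\begin{gather}
\kappa=\frac{h^2D}{3n^2T^2},\qquad
D=\sup_{\bchi}\,(2J-Q)=\sup_{\bchi}\frac{J^2}{Q},\label{var}\\
J[\bchi]=3\int\frac{d^3p}{(2\pi)^3}f(1+f)
\Big(1-\frac{nE}{h}\Big)\frac{\bp\cdot\bchi}{E},\\
Q[\bchi]=\frac18\int[d\Phi]\,w\,|\Delta\bchi|^2 .
\end{gather}
Here $\Delta\bchi=\bchi_1+\bchi_2-\bchi_3-\bchi_4$,
$$
[d\Phi]=(2\pi)^4\delta^4(p_1+p_2-p_3-p_4)
\prod_i\frac{d^3p_i}{(2\pi)^32E_i},
$$
and $w=Wf_1f_2(1+f_3)(1+f_4)$, with $W$ the squared amplitude summed over
all four isospins. Adding a multiple of $\bp$ to $\bchi$ changes neither
$J$ nor $Q$. Averaging over rotations preserves $J$ and does not increase
$Q$. We may therefore take $\bchi=\hat\bp\,g(E)$, and then
$$
J=\int jg\,dE,\qquad
j=\frac{3p^2}{2\pi^2}f(1+f)\Big(1-\frac{nE}{h}\Big).
$$

Weinberg's amplitude \cite{Weinberg} gives
$$
F^4W_0=6(s^2+t^2+u^2)-27m^4,
$$
which lies between $69s^2/16$ and $12s^2$. We allow any $W$, symmetric in
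$t$ and $u$, such that
\begin{gather}
C^{-1}(1+s/\Lambda^2)^{-N}\le W/W_0\le C(1+s/\Lambda^2)^{N},\nonumber\\
|W/W_0-1|\le C\sqrt s/\Lambda\quad\text{for } s\le\Lambda^2,\label{hyp}
\end{gather}
with $C,N,\Lambda$ independent of $m$. This leaves room for chiral loops,
resonances and unitarization. We let $m\to0$ at fixed $T$. Then
$h/nT=h_0+O(m/T)$, with $h_0=4\zeta(4)/\zeta(3)$. The expansion parameter
is the inverse of
\be
\ell=\ln\frac Tm+1-\frac{15\zeta(3)}{2\pi^2}.
\ee

For $\mu=am$ with $a<1$, define
$$
x=\frac Em,\quad r=\sqrt{x^2-1},\quad
x_\lambda=\frac{\lambda+\lambda^{-1}}2,\quad
c(x,\lambda)=\frac{x-\lambda}{r}.
$$
Let $\langle\cdot\rangle_x$ be the average with weight $\lambda^2$ over
$x-r<\lambda<x+r$, that is, over $x_\lambda<x$. Set
\begin{gather}
\nu=\frac{2r(4x^2-1)}{3(x-a)},\qquad
g_0=\frac{3r}{2(x-a)(4x^2-1)},\\
\begin{split}
(\cK g)(x)=\Big\langle &g(x)\ln(x_\lambda-a)\\
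&+c(x,\lambda)\int_{x_\lambda}^\infty
\frac{c(x',\lambda)g(x')}{x'-a}\,dx'\Big\rangle_x,
\end{split}\\
A_k(a)=\int_1^\infty\nu\,g_0\,\cK^kg_0\,dx .
\end{gather}

\medskip\noindent{\bf Result 1.} {\it For fixed $a=\mu/m<1$ and every
integer $M\ge0$,}
\be\label{res1}
\kappa=\frac{12h_0^2F^4}{\pi mT}
\Big[\sum_{k=0}^M\frac{A_k(a)}{\ell^{k+1}}+O(\ell^{-M-2})\Big].
\ee
{\it At $\mu=0$ one has $A_0=\frac{3\pi}8(3\sqrt3-5)$ and}
\be\label{A1}
\begin{split}
\frac{A_1}\pi={}&\frac{125}8-\frac{123\sqrt3}{16}-\frac{51\pi}{80}
-\frac{51}8\ln2\\
&+\frac{9\sqrt3}{40}\ln24+\frac94\ln(2+\sqrt3).
\end{split}
\ee
Thus $A_1/A_0\approx1.223$ and, with rounded constants,
\be
\kappa(\mu=0)=\frac{11.45\,F^4}{mT\,[\ln(T/m)-1.136+O(1/\ell)]}.
\ee

\medskip\noindent{\bf Result 2.} {\it At $\mu=m$,}
\begin{gather}
\kappa=\frac{192\pi h_0^2F^4}{\sqrt{69\,\bar\Omega\,m^3T\ell}}\,[1+o(1)],
\label{res2}\\
\ln\bar\Omega=2\int_{-\infty}^\infty
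\frac{\ln\Omega(\sigma)}{\cosh2\pi\sigma}\,d\sigma,\nonumber
\end{gather}
{\it where $\Omega(\sigma)$ is the parameter-free integral
(\ref{Omega}), which is bounded above and away from zero.}

\medskip
In the derivations we set $T=F=1$ and take $m$ small, with $\mu\le m$ and
$\mu=O(m)$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided
bounds with constants independent of $m$ and of the momenta.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Phase space}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\omega$ and $\mathbf P$ be the total energy and momentum of a
collision, and $\phi$ the azimuth of $\bp_3$ about $\mathbf P$, measured
from $\bp_1$. After integrating over global rotations,
\be\label{measure}
[d\Phi]=\frac{dE_1\,dE_2\,dE_3\,dP}{256\pi^5}\,\frac{d\phi}{2\pi}.
\ee
At fixed energies, $P$ covers an interval of length at most $2p_{\min}$,
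where $p_{\min}=\min_ip_i$. Also $s\le4E_1E_2$ and $s\le4E_3E_4$. At fixed
$\omega$ and $P$, each energy lies between
$$
E_\pm=\tfrac12\omega\pm\tfrac12P\sqrt{1-4m^2/s}.
$$
By the symmetry of $w$, the bilinear form of $Q$ is
$$
\int Rg\tilde g\,dE
+\iint(K_{12}-K_{13})\,g(E)\tilde g(E')\,dE\,dE'.
$$
The functions $R$, $K_{12}$ and $K_{13}$ are the integrals of $w/2$,
$w\,\hat\bp_1\!\cdot\hat\bp_2/2$ and $w\,\hat\bp_1\!\cdot\hat\bp_3$ over
(\ref{measure}) at fixed $E_1$, $(E_1,E_2)$ and $(E_1,E_3)$, respectively.

\paragraph{A lower bound on $Q$.}
Put $G=g/p$. The part of $\Delta\bchi$ orthogonal to $\mathbf P$ is
$\bp_{1\perp}(G_1-G_2)-\bp_{3\perp}(G_3-G_4)$. In its square the cross term
averages to zero over $\phi$, so
\be\label{perp}
\int\frac{d\phi}{2\pi}|\Delta\bchi|^2\ge
\frac{|\bp_1\times\bp_2|^2}{P^2}\,|G_1-G_2|^2 .
\ee
We combine this with $W\gtrsim s^2(1+s)^{-N}$ and keep only collisions in
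which the angle $\theta_{12}$ lies in $[\pi/2,2\pi/3]$. Note that
\be\label{dP}
dP\int dE_3=p_1p_2\sqrt{1-4m^2/s}\;d\cos\theta_{12}.
\ee
Restrict further to $1\le E_2\le2$. Then $s\asymp E_1$, the square root is
bounded below, and $|\bp_1\times\bp_2|/P\gtrsim p_1/(1+E_1)$. We have
$f_1\gtrsim e^{-E_1}/(E_1-\mu)$, and the final Bose factors exceed one. If
$E_1\le2m$, the range of $E_3$ contains $[2m,1]$, so that
$\int(1+f_3)dE_3\gtrsim\ell$. Jensen's inequality in $E_2$ now gives, with
$\bar G=\int_1^2G\,dE$ and uniformly in $g$,
\begin{gather}
Q[\bchi]\gtrsim\int\rho\,(g-\bar Gp)^2dE,\label{coer}\\
\rho=\frac{pE^2e^{-5E/4}}{E-\mu}\,\big(1+\ell\,\mathbf 1_{E\le2m}\big).
\nonumber
\end{gather}

\paragraph{A soft pion on a hard one.}
Let $\eta=\sqrt m$ and consider $E_1\le\eta$, $\omega\ge\sqrt\eta$. The
energies $E_\pm$ belong to a collinear configuration. We can therefore
write $E_+=m\cosh\beta$ and $E_-=m\cosh\tau$, with
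$$
P=m(\sinh\beta-\sinh\tau),\qquad s=2m^2[1+\cosh(\beta+\tau)].
$$
We trade $P$ for $\lambda=e^\tau$. Then $E_-=mx_\lambda$, and the
constraint $E_-\le E_1$ is exactly $x_\lambda\le x_1$. Since
$E_-/\omega\le\sqrt\eta$, we have $m^2/s=O(\sqrt\eta)$ and
$$
|dP|=m\,d\lambda,\qquad s=2m\omega\lambda,
$$
up to relative errors $O(\sqrt\eta)$. The cosine $c_i$ of the angle between
$\bp_i$ and $\mathbf P$ obeys
$$
p_ic_i=-m\sinh\tau+(E_i-E_-)\,\omega/P .
$$
As $E_i-E_-\le p_i$, this gives $c_i=c(x_i,\lambda)+O(\sqrt\eta)$.

With $\xi_i=(E_i-E_-)/(E_+-E_-)$, the ratio $-t/(s-4m^2)$ equals
$$
\xi_1+\xi_3-2\xi_1\xi_3-2\sqrt{\xi_1\xi_3(1-\xi_1)(1-\xi_3)}\cos\phi .
$$
Here $\xi_1=O(\sqrt\eta)$ and $s\le4\eta\omega$, so (\ref{hyp}) yields
$$
W=48m^2\omega^2\lambda^2\,[1-\xi+\xi^2+O(\eta^{1/4})],\qquad
\xi=E_3/\omega .
$$
The errors may carry a fixed power of $1+\omega$, which is harmless in the
$\omega$ integrals. With $b=1/(e^\omega-1)$, the Bose factors are
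$$
\frac{b(1+b)(1+f_3+f_4)}{E_1-\mu}\,[1+O(\sqrt\eta)].
$$
Under the $E_3$ integral we may replace $f_4$ by $f_3$. Doing that
integral, the contribution to $R(E)$ at fixed $\omega$ is
\be\label{Rhard}
\begin{split}
\frac{dR}{d\omega}={}&\frac{3m^3}{16\pi^5}
\frac{\omega^2b(1+b)}{E-\mu}\int_{x_\lambda<x}\lambda^2d\lambda\\
&\times\Big\{H(\omega)-[1+O(\eta^{1/4})]\ln(E_--\mu)\Big\},
\end{split}
\ee
where
$$
H=\ln(1-e^{-\omega})+\frac{5\omega}{12}
-\frac1{\omega^2}\int_0^\omega\frac{E(\omega-E)}{e^E-1}\,dE .
$$
The weight $\omega^2b(1+b)$ integrates to $\pi^2/3$ over $(0,\infty)$.
Against it, the three terms of $H$ integrate to $\pi^2/3-4\zeta(3)$,
$\frac52\zeta(3)$ and $-\zeta(3)$. This follows by parts from
$\int_0^\infty\ln^2(1-e^{-\omega})\,d\omega=2\zeta(3)$, and it accounts for
the constant in $\ell$.

If also $E_3\le\eta$, then $\xi=O(\sqrt\eta)$, and
$\hat\bp_1\cdot\hat\bp_3$ averages to $c_1c_3$. The collisions with
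$\omega\ge\sqrt\eta$ therefore contribute to $K_{13}(E,E')$ the amount
\be\label{Khard}
\frac{m^3}{16\pi^3}\int\limits_{x_\lambda<\min(x,x')}\!\!\!
\lambda^2d\lambda\,
\frac{c(x,\lambda)c(x',\lambda)+O(\eta^{1/4})}{(E-\mu)(E'-\mu)} .
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chemical potential below the mass}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For fixed $a<1$ we have $E-\mu\asymp E$ and $m^2\nu\asymp pE$. The bound
$s^2\le16E_1E_2E_3E_4$ cancels all four Bose poles, so
$w\lesssim e^{-3\omega/4}$. With $p_<=\min(p,p')$, it follows that
\be\label{crude}
\begin{gathered}
|K_{12}|\lesssim p_<(E+E')e^{-3(E+E')/4},\\
|K_{13}|\lesssim p_<e^{-3\max(E,E')/4}.
\end{gathered}
\ee
Also $|j|\lesssim e^{-3E/4}$, and $w\lesssim E_1E_2/(E_3E_4)$ for
$\omega\le1$. The collisions with $\omega<\sqrt\eta$ thus contribute
$O(pE\ell\sqrt\eta)$ to $R$ and $O(p_<\sqrt\eta)$ to $K_{13}$. For
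$E,E'\le\eta$ we conclude that
\begin{gather}
R=\frac{m^2\nu}{16\pi^3}
\big[\ell-\langle\ln(x_\lambda-a)\rangle_x+O(\eta^{1/4}\ell)\big],
\label{Rsoft}\\
j=\frac3{2\pi^2}\,\nu g_0\,[1+O(\eta)],\nonumber
\end{gather}
and that $K_{13}$ equals the main term of (\ref{Khard}) up to
$O(\eta^{1/4}p_<)$. That main term is $O(p_<)$ for all $E,E'$. Together,
the main terms of $R$ and $-K_{13}$ form the operator
$(m^2\nu/16\pi^3)(\ell-\cK)$.

We have $|c|\le1$ and $1\le x_\lambda\le x$. Moreover
$\lambda/x_\lambda\le2$ implies $\langle x_\lambda^{-2}\rangle_x\le4/x^2$.
By induction,
\be\label{iter}
|\cK^kg_0|\le C_k\,x^{-2}\ln^k(2x),
\ee
so all $A_k$ are finite. Take the trial function
$$
g=\frac{24\pi}{m^2}\sum_{k=0}^M\frac{\cK^kg_0}{\ell^{k+1}}
\quad\text{for }E\le\eta,
$$
and $g=0$ otherwise. It satisfies $|g|\lesssim1/(\ell E^2)$ and
\be\label{Jtrial}
J[\bchi]=\frac{36}{\pi m}\sum_{k=0}^M\frac{A_k}{\ell^{k+1}}+O(m^{-1/2}).
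\ee

Consider its residual
$$
\delta(E)=j-Rg-\int(K_{12}-K_{13})\,g(E')\,dE' .
$$
For $E\le\eta$ the sum telescopes, leaving
$$
\delta=\frac{3\nu}{2\pi^2}\frac{\cK^{M+1}g_0}{\ell^{M+1}}
+O\Big(\eta^{1/4}\frac pE+\frac p\eta\Big).
$$
The first error collects those in (\ref{Rsoft}), the error in $K_{13}$ and
the whole $K_{12}$ term, by means of $\int p_<|g(E')|\,dE'\lesssim p/E$.
The second comes from cutting $g$ off at $\eta$. For $E>\eta$,
Eq.~(\ref{crude}) gives $|\delta|\lesssim(1+E)e^{-3E/4}$. With
$\rho_0=pEe^{-5E/4}\lesssim\rho$ and (\ref{iter}), we obtain
$$
\|\delta\|^2\equiv\int\frac{\delta^2}{\rho_0}\,dE
\lesssim\frac1{m\ell^{2M+2}}+\frac{\sqrt\eta}m+\frac1\eta
\lesssim\frac1{m\ell^{2M+2}} .
$$

Expanding (\ref{var}) about the trial function gives the identity
$$
D=J[\bchi]+\int\delta\,g\,dE
+\sup_{\tilde g}\Big\{2\int\delta\,\tilde g\,dE-Q[\tilde\bchi]\Big\}.
$$
Since $J$ and $\Delta\bchi$ vanish on $\bchi=\bp$, we have
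$\int\delta\,p\,dE=0$. By (\ref{coer}), the supremum then lies between $0$
and a constant times $\|\delta\|^2$. Since
$\int\rho_0g^2dE\lesssim1/(m\ell^2)$, the middle term is
$O(m^{-1}\ell^{-M-2})$. With (\ref{Jtrial}) this proves (\ref{res1}).

\paragraph{The constants at $\mu=0$.}
Put $v=1/x=\cos\theta$ and $S=\sin\theta$. All $\theta$ integrals run over
$(0,\pi/2)$. First,
$$
A_0=\frac32\int\frac{S^4d\theta}{3+S^2}=\frac{3\pi}8(3\sqrt3-5).
$$
Write $A_1=B_1+B_2$, following the two terms of $\cK$. For the first we use
$$
\int_{x_\lambda<x}\!\!\lambda^2\ln x_\lambda\,d\lambda
=\frac23\Big[r(4x^2-1)\ln x-\frac43r^3+r-\theta\Big],
$$
which gives
$$
B_1=\frac32\int d\theta\Big[-\frac{S^4\ln v}{4-v^2}
+\frac{S^4-\frac73S^6-\theta S^3v^3}{(4-v^2)^2}\Big].
$$
The second is $B_2=\int_0^\infty\lambda^2(U-\lambda V)^2d\lambda$. Here
$U=-\frac34\ln(1-v^2/4)$ and $V=\frac32(Z-v)$, with
$Z=\ln\frac{2+v}{2-v}$ and $v=1/x_\lambda$. Combining $\lambda$ with
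$1/\lambda$ and integrating once by parts,
$$
B_2=\int\frac{S^4d\theta}{v^2(4-v^2)}
\Big[3\ln\Big(1-\frac{v^2}4\Big)
+\frac95(6-v^2)\Big(\frac Zv-1\Big)\Big].
$$
We expand in partial fractions and integrate the term proportional to
$\theta$ by parts. Let $L=\ln(1+\sqrt3/2)$, and let a bar denote the
average over $\theta$. Besides elementary integrals we need
\begin{gather*}
\overline{\ln(4-v^2)}=2L,\qquad\overline{Z/v}=\frac\pi3,\qquad
\overline{\Big(\frac{\ln v}{4-v^2}\Big)}=-\frac L{2\sqrt3},\\
\overline{\Big(\frac{\ln(4-v^2)}{4-v^2}\Big)}
=\frac{\ln(2\sqrt3)-L}{\sqrt3},\qquad
\overline{\Big(\frac{vZ}{4-v^2}\Big)}=\frac{\ln(4/3)}{\sqrt3}.
\end{gather*}
These follow by differentiating in a parameter inside the logarithm. The
outcome is
\begin{align*}
\frac{B_1}\pi={}&\frac{77}8-\frac{21\sqrt3}4-\frac{57}8\ln2
+\Big(\frac{21}4+\frac{9\sqrt3}8\Big)L,\\
\frac{B_2}\pi={}&6-\frac{39\sqrt3}{16}-\frac{51\pi}{80}+3\ln2
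+\frac{9\sqrt3}{40}\ln24\\
&-\Big(3+\frac{9\sqrt3}8\Big)L .
\end{align*}
These equal $0.08360$ and $0.00636$ to the digits shown, and their sum is
(\ref{A1}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Condensation threshold}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The coefficient $A_0(a)$ diverges as $a\to1$, so $\mu=m$ needs a separate
treatment. The heat is now carried by non-relativistic pions. With
$\eps=E-m$, we introduce
\begin{gather*}
\eps_*=m^2/\ell,\qquad p_*=\sqrt{2m\eps_*},\qquad y=\eps/\eps_*,\\
g=y^{1/4}\Psi(y),\qquad J_*=\frac{3m}{\pi^2},\qquad
Q_*=\frac{p_*m^2\ell}{4\pi^3}.
\end{gather*}
We shall show that $DQ_*/J_*^2$ tends to $\sup\mathcal J^2/\mathcal Q$,
where
\begin{gather}
\mathcal J=\int y^{1/4}\Psi\,\frac{dy}y,\nonumber\\
\mathcal Q=\int y\Psi^2\,\frac{dy}y+\gamma\,q[\Psi],\qquad
\gamma=\frac{69}{512\pi^2},\label{limit}\\
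q=\int\frac{dy_1dy_2dy_3}{y_1y_2y_3y_4}\int dP\int\frac{d\phi}{2\pi}\,
|\Delta\bchi|^2.\nonumber
\end{gather}
In $q$ the kinematics is non-relativistic, with $|\bp_i|=\sqrt{y_i}$.

The two terms of $\mathcal Q$ have different origins. For $y$ in a compact
subset of $(0,\infty)$, the average of $-\ln(E_--m)$ in (\ref{Rhard}) is
$2\ell\,[1+o(1)]$. Hard collisions therefore give
\be\label{Rthr}
R=\frac{pm^2\ell}{4\pi^3\eps}\,[1+o(1)],
\ee
which is the first term. When all four pions are slow,
$w\to69m^4/(\eps_1\eps_2\eps_3\eps_4)$, and (\ref{measure}) gives the
second.

\paragraph{Solution of the limit problem.}
The form $q$ is scale invariant, so a Mellin transform diagonalizes it, as
is usual for wave kinetic equations \cite{ZLF}. With
$\hat\Psi(\sigma)=\int\Psi y^{-i\sigma}dy/y$, Plancherel's theorem gives
$q=\int\Omega|\hat\Psi|^2d\sigma/2\pi$, where
\be\label{Omega}
\Omega(\sigma)=\int_0^1\!\!\int_0^1\frac{dy_1\,dy_3}{y_1y_2y_3y_4}
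\int dP\int\frac{d\phi}{2\pi}\,|\Delta\bchi_\sigma|^2 .
\ee
Here $y_2=1-y_1$, $y_4=1-y_3$ and
$\bchi_\sigma=\hat\bp\,y^{1/4+i\sigma}$. The variable $P$ runs from
$\max(|p_1-p_2|,|p_3-p_4|)$ to $\min(p_1+p_2,p_3+p_4)$.

The function $\Omega$ is bounded above, because $|\Delta\bchi_\sigma|\le4$
and the range of $P$ is at most $2\min_i\sqrt{y_i}$. It is bounded away
from zero by (\ref{perp}), since $|G_2/G_1|\le2^{-1/4}$ for $y_2\ge2y_1$.
Thus $\mathcal Q$ is equivalent to the squared norm of
$\mathcal H=L^2((1+y)dy/y)$.

By the Paley-Wiener theorem, $\Psi\mapsto\hat\Psi$ maps $\mathcal H$ onto
the Hardy space $H^2$ of the strip $0<\mathrm{Im}\,\sigma<1/2$. In these
terms $\mathcal J=\hat\Psi(i/4)$ and
$$
\mathcal Q=\int\frac{d\sigma}{2\pi}
\Big[\gamma\Omega|\hat\Psi(\sigma)|^2+|\hat\Psi(\sigma+i/2)|^2\Big].
$$
This is an extremal problem of Szeg\H{o} type \cite{Garnett}. Let $\Theta$
be analytic and zero-free in the strip, with $\ln|\Theta|^2$ the bounded
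harmonic function equal to $\ln(\gamma\Omega)$ on the lower edge and to $0$
on the upper one. Multiplication by $\Theta$ is a bijection of $H^2$, and
it reduces the problem to the case $\gamma\Omega=1$. There the supremum is
$\int y^{-1/2}dy/(1+y)=\pi$, by the Cauchy-Schwarz inequality. The Poisson
kernel of the lower edge at $i/4$ is $1/\cosh2\pi\sigma$. Hence
\be\label{szego}
\sup\frac{\mathcal J^2}{\mathcal Q}=\frac\pi{|\Theta(i/4)|^2}
=\frac\pi{\sqrt{\gamma\bar\Omega}} .
\ee
Multiplying by $J_*^2/Q_*=36/(\pi p_*\ell)$ gives (\ref{res2}). It remains
to justify the limit.

\paragraph{Lower bound on $D$.}
Fix a continuous $\Psi$ of compact support in $(0,\infty)$; such functions
are dense in $\mathcal H$. Then $J/J_*\to\mathcal J$. Take $Y$ large, and
split $Q$ according to the total kinetic energy $\eps_t=\omega-2m$.

The region $\eps_t\le Y\eps_*$ contributes at most
$Q_*[\gamma q+o(1)]$, by dominated convergence.

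Next take $\eps_t>Y\eps_*$ and $\omega<\sqrt\eta$. We use
$|\Delta\bchi|^2\le4\sum_i|\bchi_i|^2$ and label as 1 the pion in the
support. Then $w\lesssim m^2\omega^2/(\eps_1\eps_2\eps_3\eps_4)$, with
$\eps_2\asymp\eps_t$, and
\be\label{logint}
\int\frac{p_{\min}\,d\eps_3}{\eps_3\eps_4}
\lesssim\frac{p_*}{\eps_t}\ln\frac{\eps_t}{\eps_*}.
\ee
This region therefore contributes at most a constant times
$$
m^2p_*\!\int_{Y\eps_*}^{\sqrt\eta}\!\frac{m^2+\eps_t^2}{\eps_t^2}
\ln\frac{\eps_t}{\eps_*}\,d\eps_t
\lesssim Q_*\Big(\frac{\ln Y}Y+\sqrt\eta\Big).
$$

For $\omega\ge\sqrt\eta$, the loss term is given by (\ref{Rthr}) and the
$K_{12}$ term vanishes. By (\ref{Khard}), the $K_{13}$ term is
$O(m^2p_*)=O(Q_*/\ell)$. Letting $m\to0$ and then $Y\to\infty$ gives
$\limsup Q/Q_*\le\mathcal Q$, which proves the lower bound.

\paragraph{Upper bound on $D$.}
Take any sequence $m\to0$ and trial functions normalized by $\bar G=0$ and
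$Q=Q_*$. By (\ref{coer}), $\int_{\eps\le m}y\Psi^2dy/y$ is bounded.

To control small $y$, apply (\ref{perp}) and (\ref{dP}) to the collisions
with $y_1\le1$, $2y_1\le y_2\le4y_1$ and
$\theta_{12}\in[\pi/2,2\pi/3]$. For these $w\gtrsim m^4/\eps_1^4$ and
$\sqrt{1-4m^2/s}\gtrsim p_1/m$, so
$$
\int_0^1\frac{dy_1}{y_1}\int_{2y_1}^{4y_1}\frac{dy_2}{y_2\ln2}
(\Psi_1-\vartheta\Psi_2)^2\lesssim1,
$$
with $\vartheta=(p_1/p_2)(y_2/y_1)^{1/4}\le2^{-1/4}$. The triangle
inequality, for norms in $L^2(dy/y)$, gives
$$
\|\Psi\|_{[y_0,1]}\le C+2^{-1/4}\|\Psi\|_{[y_0,4]}
$$
for every $y_0>0$. We absorb the part $[y_0,1]$ of the last term into the
left side and let $y_0\to0$. Thus $\Psi\,\mathbf 1_{\eps\le m}$ is bounded
in $\mathcal H$, and a subsequence has a weak limit $\Psi_\infty$.

The range $\eps>m$ contributes $O(m^{-1/2}Q_*^{1/2})=o(J_*)$ to $J$, by
(\ref{coer}). On $\eps\le m$ we have
$$
jg\,dE=J_*\Big(1+\frac\eps{2m}\Big)[1+O(m)]\,y^{1/4}\Psi\,\frac{dy}y,
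$$
and $y^{1/4}$ belongs to $L^2(dy/[y(1+y)])$. Hence
$J/J_*\to\mathcal J[\Psi_\infty]$.

Now fix the window $I=[1/Y,Y]$ and keep two disjoint sets of collisions in
$Q$. Constants may depend on $Y$.

In the first set, all four $y_i$ lie in $I$. The rescaled loss term
converges uniformly, and the two rescaled kernels converge boundedly and
pointwise. The form therefore converges in operator norm to $\gamma q_I$,
where $q_I$ is the corresponding part of $q$. Being non-negative and
bounded, $q_I$ is weakly lower semicontinuous.

In the second set, $\omega\in[1/Y,Y]$ and exactly one $y_i$ lies in $I$. By
symmetry we take it to be $y_1$. The contribution is then
$\|\Delta\bchi\|^2$, in the norm with weight $\frac12w[d\Phi]$ on that set,
where $w\lesssim m^2/(\eps_1\eps_3\eps_4)$. Excluding $y_3,y_4\in I$
changes the logarithm in (\ref{Rhard}) only by $O(\ln Y)$. Thus
$$
\|\bchi_1\|^2=Q_*[\alpha_Y+o(1)]\int_Iy\Psi^2\frac{dy}y,
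$$
with $\alpha_Y=(3/\pi^2)\int_{1/Y}^Y\omega^2b(1+b)\,d\omega$. For
$i=2,3,4$, integration over the other energies, as in (\ref{logint}), gives
$$
\|\bchi_i\|^2\lesssim m^2p_*\ell\int_{1/4Y}^{Y}\!g^2dE
+m^2\!\int_m^{1/4Y}\!\frac{\min(p,p_*)}{\eps}\,g^2dE .
$$
Both weights are $O(\rho/\ell)$, so $\|\bchi_i\|^2\lesssim Q_*/\ell$ by
(\ref{coer}). The triangle inequality then shows that
$\|\Delta\bchi\|^2=\|\bchi_1\|^2+o(Q_*)$.

Adding the two sets and passing to the weak limit,
$$
1\ge\gamma q_I[\Psi_\infty]+\alpha_Y\int_Iy\Psi_\infty^2\frac{dy}y .
$$
As $Y\to\infty$ we have $\alpha_Y\to1$, so $\mathcal Q[\Psi_\infty]\le1$.
The limit of $J^2/J_*^2$ is therefore at most (\ref{szego}). This completes
the proof of Result 2.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with previous evaluations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

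The expansion of \cite{DLT}, taken to any fixed order, uses the trial
functions $p^{2k}/(1+f)$ with $k\ge0$. The usual Chapman-Enskog expansion
uses $pE^k$ with $k\ge1$. In both cases the functions are polynomially
bounded, uniformly in $m$. As $m\to0$ they tend to limits that, together
with $E$, are linearly independent.

Fix $\mu/m<1$ and a finite set of these functions, with coefficient vector
$\mathbf z$. The bound on $j$ gives $|J|\lesssim|\mathbf z|$, and
(\ref{coer}) gives $Q\gtrsim|\mathbf z|^2$. The variational estimate
$\kappa_{\rm pol}$ therefore stays bounded, and Result 1 implies
\be
\frac{\kappa_{\rm pol}}{\kappa}=O\Big(\frac mT\ln\frac Tm\Big).
\ee
No fixed order has an accuracy that is uniform in the mass. For $W=W_0$,
the ratio $\kappa T^2/F^4$ depends only on $m/T$ and $\mu/T$, so our
results are also the high-temperature laws for that amplitude. They replace
the dimensional estimate $\kappa\propto F^4/T^2$. The $T^2$ growth reported
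in \cite{DLT} concerns constant or unitarized amplitudes at fixed mass,
which is a different limit.

The closest earlier work is that of Grossi, Soloviev, Teaney and Yan
\cite{Grossi} and of Torres-Rincon and Teaney \cite{TT}. They identified
the $1/m$ mechanism, for the isospin conductivity at zero chemical
potential and for $m$ below the collision rate $T^5/F^4$. For a soft
damping rate $D_A(p^2+\varrho^2m^2)$, Ref.~\cite{Grossi} finds
$$
\sigma_I\simeq\frac{T_AT}{24\pi mD_A}\,\frac{1+2\varrho}{(1+\varrho)^2},
\qquad T_A=2 .
$$
Our loss term has $D_A=T^3\ell/(9\pi F^4)$ and $\varrho^2=3/4$. Replacing
$T_A$ by 3 and multiplying by $h^2/(n^2T)$ reproduces the first term of
(\ref{res1}) at $\mu=0$. That coefficient could thus have been anticipated
from their work, and it provides a check.

A relaxation equation does not give the higher $A_k$, which contain the
gain term. Nor does it give Result 2, where the gain term enters at leading
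order. An expansion in inverse logarithms was used earlier for gauge
theories \cite{AMY}.

As a further check, setting $m=\mu=0$ formally in (\ref{Rhard}) gives the
damping rate $(p^2T^3/9\pi F^4)\ln(c_1T/p)$ of \cite{Smilga,TT}. We find
$\ln c_1=4/3-15\zeta(3)/2\pi^2$, or $c_1\approx1.52$, close to the
numerical estimate $1.56$ of \cite{TT}.

Our results concern the elastic Uehling-Uhlenbeck equation with vacuum
amplitudes, which is the equation of \cite{DLT}. It omits number-changing
reactions, thermal self-energies and critical fluctuations. Power counting
suggests that Result 1 describes real pions for $T^3/F^2\ll m\ll T\ll F$,
where soft pions relax faster than pion number does. The physical point
$m\sim T$ lies outside the asymptotic regime, and we do not revise the
numerical values found there.

In conclusion, the heat conductivity of the elastic pion gas near the
chiral limit is fixed by Weinberg's theorem alone. It grows as
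$1/(m\ln(T/m))$ at fixed $\mu/m<1$, with corrections known to all orders in
the logarithm, and as $m^{-3/2}\ln^{-1/2}(T/m)$ at the condensation
threshold.

\end{document}
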